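# Fusion categories of bounded global dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ostrik asked whether the global dimensions of spherical fusion categories form a discrete set. This is known below $\sqrt5$. We prove discreteness on the whole real line, together with finiteness of the categories themselves, for three classes:

- fusion categories generated by half-braided objects of bounded Frobenius–Perron dimension;
- braided fusion categories with bounded fusion coefficients;
- spherical fusion categories whose dimensions lie in a quadratic field and whose global dimension has odd norm.

No unitarity is assumed. The main tool is a bound on the Galois orbit of a simple object in terms of a single entry of the $S$-matrix. The general question remains open.

## Introduction

A fusion category $\mathcal C$ over $\mathbb C$ has two natural measures of size: its Frobenius–Perron dimension and its global dimension $\dim\mathcal C$ (cf. [ENO]). By Ocneanu rigidity, only finitely many fusion categories have Frobenius–Perron dimension below a given bound. The two dimensions agree for unitary categories, but in general the global dimension can be much smaller. For example, the Fibonacci and Yang–Lee categories have the same fusion rules, while their global dimensions are $\frac{5+\sqrt5}{2}$ and $\frac{5-\sqrt5}{2}$.

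Ostrik proved that a given number is the global dimension of only finitely many spherical fusion categories, and asked whether the set $X_s$ of all these numbers is discrete (cf. §1.2 of [O]). Schopieray proved that there are finitely many fusion categories whose global dimension has a given norm (cf. [S1]). He recently showed that $X_s\cap[1,c]$ is finite for every $c<\sqrt5$ (cf. Cor. 7.6 of [S2]). The difficulty is that a bound on $\dim\mathcal C$ controls just one Galois conjugate of an algebraic integer. It does not obviously bound the degree, the other conjugates, or the rank.

We do not settle Ostrik's question in full. We answer it, for an arbitrary bound $R$ on the global dimension, in the following cases.

1. $\mathcal C$ is generated by objects of bounded Frobenius–Perron dimension which admit half-braidings. This covers braided categories with generators of bounded size, and the categories obtained from them by $\alpha$-induction.
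2. $\mathcal C$ is braided and has bounded fusion coefficients. In particular the global dimensions of multiplicity-free braided fusion categories form a discrete set.
3. $\mathcal C$ is spherical, its dimensions lie in some quadratic field, and $\dim\mathcal C$ has odd norm. Here neither a braiding nor a bound on the fusion rules is needed.

The first two cases are Th. A, and the third is Th. B. In the third case we obtain the explicit inequality $D'\le D^5$ between the global dimension $D$ and its conjugate $D'$.

The paper is organized as follows. In §1.1 and §1.2 we collect the known results which we use. In §1.3 we show that a large entry of the $S$-matrix forces a small Galois orbit, by a finite version of the averaging arguments used for decay of matrix coefficients (cf. [HM]). In §2.1 we deduce that an object of small dimension has few distinct eigenvalues. The argument of Burnside, Blichfeldt and Brauer (cf. [Br]) then bounds the subcategory it generates. In §2.2 we compare fusion coefficients with the conjugates of the global dimension, and in §2.3 we prove Th. A. In §3.1 we prove Th. B by combining a higher Gauss sum (cf. [NSW]) with the counting argument of Brauer and Fowler (cf. [BF]). §3.2 describes what is left open.

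## §1. Galois orbits in modular categories

### §1.1 Preliminaries

All categories are over $\mathbb C$. Sums over objects run over isomorphism classes of simple objects. We write $0$ for the unit object, $\bar x$ for the dual of $x$, $N_{xy}^z$ for the fusion coefficients, and $N_x$ for the matrix of multiplication by $x$. Set
$$|\mathcal C|:=\sum_x \operatorname{FPdim}(x).$$
In a spherical category $d_x$ denotes the categorical dimension, so that $\dim\mathcal C=\sum_x d_x^2$. Each $d_x=d_{\bar x}$ is a nonzero totally real algebraic integer (cf. §2 of [ENO]). Its conjugates are eigenvalues of $N_x$, so they have absolute value at most $\operatorname{FPdim}(x)$.

We use the following facts.

**(F1)** A fusion ring has finitely many categorifications, and a fusion category has finitely many braidings (cf. §2.7 of [ENO]). A bound on $|\mathcal C|$ bounds the rank and the fusion coefficients. Hence only finitely many fusion categories satisfy such a bound.

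**(F2)** For each integer $m$, only finitely many fusion categories have global dimension of norm $m$ (cf. §3 of [S1]).

**(F3)** The Drinfeld center $Z(\mathcal C)$ has global dimension $(\dim\mathcal C)^2$ (cf. [ENO]). If $\mathcal C$ is spherical, then $Z(\mathcal C)$ is modular, and its twists satisfy
$$\sum_z\theta_z^{\pm1}d_z^2=\dim\mathcal C$$
(cf. [M1]). A braided fusion category embeds in its center.

**(F4)** The sphericalization $\tilde{\mathcal C}$ of a fusion category $\mathcal C$ is spherical of global dimension $2\dim\mathcal C$. The forgetful functor $\tilde{\mathcal C}\to\mathcal C$ maps simple objects to simple objects, and every simple object lifts (cf. Remark 3.1 and Prop. 5.14 of [ENO]). The objects of $\tilde{\mathcal C}$ are objects $X$ together with suitable isomorphisms $X\to X^{**}$, so a braiding of $\mathcal C$ lifts to $\tilde{\mathcal C}$ by naturality.

The next estimate is known (cf. [O], [S1]).

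**Lemma 1.1.1.** *Let $\mathcal C$ be spherical of rank $r$, and let $D_1,\dots,D_g$ be the conjugates of $\dim\mathcal C$. Then $r\le(D_1\cdots D_g)^{1/g}$.*

*Proof.* Let $L$ be a Galois number field containing all the $d_x$. For $\tau\in\operatorname{Gal}(L/\mathbb Q)$, the inequality of arithmetic and geometric means gives
$$\tau(\dim\mathcal C)\ge r\prod_x|\tau(d_x)|^{2/r}.$$
Take the product over all $\tau$, and use that the norm of each $d_x$ is a nonzero integer. $\square$

### §1.2 Galois symmetry

Let $\mathcal M$ be a modular category and let $S$ be its unnormalized $S$-matrix. Put
$$\mathfrak s=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad
\mathfrak t=\begin{pmatrix}1&1\\0&1\end{pmatrix},\quad
\mathfrak u_c=\begin{pmatrix}1&0\\c&1\end{pmatrix},\quad
\mathfrak h_k=\begin{pmatrix}k&0\\0&k^{-1}\end{pmatrix}.$$
There is a unitary representation $\rho$ of $SL_2(\mathbb Z)$ on a space with an orthonormal basis $e_a$ indexed by the simple objects, with the following properties. The matrix $s:=\rho(\mathfrak s)$ is a phase times $S/\sqrt{\dim\mathcal M}$. The matrix $t:=\rho(\mathfrak t)$ is diagonal, of some finite order $n$. The matrix $N_a$ is diagonalizable with eigenvalues $s_{ab}/s_{0b}$, and distinct objects $b$ give distinct characters of the fusion ring.

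We need the congruence property and Galois symmetry (cf. [CG], and Th. II of [DLN]). The representation $\rho$ factors through $SL_2(\mathbb Z/n)$ and has entries in $\mathbb Q(\zeta_n)$. For $k\in(\mathbb Z/n)^\times$ let $\sigma_k(\zeta_n)=\zeta_n^k$. There is an action $a\mapsto k\cdot a$ of $(\mathbb Z/n)^\times$ on the simple objects such that
$$\sigma_k(s_{ab})=\epsilon_k(a)\,s_{k\cdot a,\,b},\qquad t_{k\cdot a}=t_a^{k^2},\tag{1.2.1}$$
where $\epsilon_k(a)=\pm1$.

The signed permutation matrix $\sigma_k(s)s^{-1}$ equals $t^kst^{k'}st^ks^{-1}$, where $kk'\equiv1 \pmod n$. This word is $\rho(\mathfrak h_k)$. Hence
$$\rho(\mathfrak h_k)e_a=\pm e_{k^{-1}\cdot a}.\tag{1.2.2}$$
We write $O(a)$ for the orbit of $a$.

If $\mathcal M=Z(\mathcal C)$ with $\mathcal C$ spherical, then by (F3) we may take $s=S/\dim\mathcal C$ and $t_z=\theta_z$.

### §1.3 Large entries of the $S$-matrix

For $0<\varepsilon\le1$ define
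$$G(\varepsilon):=4\varepsilon^{-2}\operatorname{lcm}(1,2,\dots,\lceil 2/\varepsilon\rceil).$$

**Proposition 1.3.1.** *If $|s_{ab}|^2\ge\varepsilon$ for some $b$, then $|O(a)|\le G(\varepsilon)$.*

*Proof.* Put $Q=\lceil2/\varepsilon\rceil$ and $L=\operatorname{lcm}(1,\dots,Q)$. Regard $\rho$ as a representation of $SL_2(\mathbb Z/nL)$. Let
$$U=\{k\in(\mathbb Z/nL)^\times: k\equiv1 \bmod L\},$$
and let $m$ be the size of the $U$-orbit of $a$. Since $U$ has index at most $L$, it suffices to show that $m\le4\varepsilon^{-2}$.

Let $1\le j<Q$ and $k\in U$. Since $j$ divides $L$, we can write $k=1+jx$ in $\mathbb Z/nL$. Multiplying matrices gives
$$\mathfrak u_j\mathfrak h_k=\mathfrak t^{\,xk^{-1}}\;\mathfrak u_{jk}\;\mathfrak t^{-xk^{-2}}.$$
The vector $e_a$ is an eigenvector of $t$. So by (1.2.2),
$$|\langle\rho(\mathfrak u_{jk})e_a,e_a\rangle|=|\langle e_{k^{-1}\cdot a},\rho(\mathfrak u_j)^{-1}e_a\rangle|.$$
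As $k$ runs over $U$, the vector $e_{k^{-1}\cdot a}$ takes each of $m$ orthonormal values equally often. The inequalities of Bessel and Cauchy–Schwarz therefore give
$$\frac1{|U|}\sum_{k\in U}|\langle\rho(\mathfrak u_{jk})e_a,e_a\rangle|\le m^{-1/2}.\tag{1.3.1}$$
Taking adjoints, the same bound holds with $-j$ in place of $j$.

Since $\mathfrak u_c=\mathfrak s\mathfrak t^{-c}\mathfrak s^{-1}$, the unit vector $w=se_b$ is an eigenvector of every $\rho(\mathfrak u_c)$. Fix $k\in U$. For $0\le i<Q$ choose a phase $z_i$ such that
$$\langle z_i\rho(\mathfrak u_{ik})e_a,w\rangle=|s_{ab}|.$$
Then
$$Q^2|s_{ab}|^2\le\Big\|\sum_i z_i\rho(\mathfrak u_{ik})e_a\Big\|^2\le Q+\sum_{i\ne i'}|\langle\rho(\mathfrak u_{(i-i')k})e_a,e_a\rangle|.$$
Averaging over $k$ and using (1.3.1), we get $\varepsilon\le Q^{-1}+m^{-1/2}$. Since $Q^{-1}\le\varepsilon/2$, it follows that $m\le4\varepsilon^{-2}$. $\square$

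**Corollary 1.3.2.**

*(1) If $\mathcal M$ is modular and $\dim\mathcal M\le R$, then $|O(0)|\le G(1/R)$, and every $d_a$ has degree at most $G(1/R)$.*

*(2) If $\mathcal C$ is spherical and $\dim\mathcal C\le R$, then $\dim\mathcal C$ has degree at most $G(R^{-2})$.*

*Proof.* Ad (1): We have $|s_{00}|^2\ge1/R$, so Prop. 1.3.1 bounds $|O(0)|$. By (1.2.1), the conjugates of $d_a=s_{0a}/s_{00}$ are the numbers $s_{ca}/s_{c0}$ with $c\in O(0)$.

Ad (2): In $Z(\mathcal C)$ we have $s_{00}=1/\dim\mathcal C$. This number is totally positive, so by (1.2.1) its conjugates are the numbers $|s_{c0}|$ with $c\in O(0)$. Now apply (1) and (F3). $\square$

## §2. Finiteness in the presence of a braiding

### §2.1 Objects of small dimension

For a fusion category $\mathcal E$ and $B\ge1$, let $\mathcal E_B$ be the fusion subcategory generated by the simple objects of Frobenius–Perron dimension at most $B$.

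**Proposition 2.1.1.** *There is an effectively computable function $c(R,B)$ such that $|\mathcal E_B|\le c(R,B)$ for every braided fusion category $\mathcal E$ with $\dim\mathcal E\le R$.*

*Proof.* First assume that $\mathcal E$ is modular, and put $g=G(1/R)$. Let $a_1,\dots,a_p$ be the simple objects of Frobenius–Perron dimension at most $B$, and let $a$ be one of them.

By Cor. 1.3.2, $d_a$ is a nonzero algebraic integer of degree at most $g$. All its conjugates have absolute value at most $B$. Taking the norm gives $|d_a|\ge B^{-g}$. Consequently
$$p\le RB^{2g},\qquad |s_{a0}|^2\ge\varepsilon:=R^{-1}B^{-2g}.$$
By Prop. 1.3.1 we have $|O(a)|\le G(\varepsilon)$.

Now let $b$ be an arbitrary simple object. By (1.2.1),
$$\sigma_k\Big(\frac{s_{ab}}{s_{0b}}\Big)=\pm\frac{s_{k\cdot a,\,b}}{s_{k\cdot0,\,b}}.$$
Thus every eigenvalue of $N_a$ is an algebraic integer of degree at most $2gG(\varepsilon)$, all of whose conjugates have absolute value at most $B$. The coefficients of its minimal polynomial are bounded in terms of $R$ and $B$. So the number of such algebraic integers is at most a computable constant $h=h(R,B)$. Since $N_a$ is diagonalizable, $a$ satisfies a monic polynomial of degree at most $h$ in the complexified fusion ring.

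This ring is commutative. Hence every monomial in the $a_i$ is a linear combination of the $h^p$ monomials
$$a_1^{j_1}\cdots a_p^{j_p},\qquad 0\le j_i<h.\tag{2.1.1}$$
The set $\{a_i\}$ is closed under duals, so each simple object of $\mathcal E_B$ occurs in some monomial. It therefore occurs in one of the monomials (2.1.1). Each of these has Frobenius–Perron dimension at most $B^{hp}$, and so
$$|\mathcal E_B|\le h^pB^{hp}.$$

For general $\mathcal E$, let $\mathcal M=Z(\tilde{\mathcal E})$. By (F3) and (F4), $\mathcal M$ is modular of global dimension at most $4R^2$, and it contains $\tilde{\mathcal E}$. Lifts of simple objects to $\tilde{\mathcal E}$ keep their Frobenius–Perron dimension. So every simple object of $\mathcal E_B$ is the image of a simple object of $\tilde{\mathcal E}_B$. Hence
$$|\mathcal E_B|\le|\tilde{\mathcal E}_B|\le|\mathcal M_B|,$$
and the modular case applies. $\square$

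### §2.2 Fusion coefficients

In this section $\mathcal C$ is a spherical braided fusion category, possibly degenerate, and $D=\dim\mathcal C$.

For each simple object $u$, the formula $\chi_u(x)=S_{ux}/d_u$ defines a character of the fusion ring. Distinct characters $\chi,\chi'$ satisfy $\sum_x\chi(x)\chi'(\bar x)=0$. The character $\chi_u$ equals $d$ exactly when $u$ lies in the symmetric center $\mathcal C'$ (cf. Prop. 2.5 of [M2]). Therefore
$$\sum_xd_xS_{ux}=\begin{cases}Dd_u&u\in\mathcal C',\\0&u\notin\mathcal C'.\end{cases}\tag{2.2.1}$$
By Deligne's theorem (cf. [De]), $\mathcal C'$ is tensor equivalent to the representation category of a finite group. The number $d_u^2$ does not depend on the spherical structure, so $d_u\in\mathbb Z$ for $u\in\mathcal C'$.

**Lemma 2.2.1.** *For each $\sigma\in\operatorname{Gal}(\overline{\mathbb Q}/\mathbb Q)$ there are a simple object $u$ and an integer $k\ge1$ such that $d_u^2=kD/\sigma(D)$.*

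*Proof.* Let $\chi(x)=\sigma(d_x)$. This is a character, and it agrees with $d$ on $\mathcal C'$. By (2.2.1),
$$\sum_ud_u^2\sum_x\chi_u(x)\chi(\bar x)=\sum_x\chi(x)\sum_ud_uS_{ux}=D\sum_{x\in\mathcal C'}d_x^2\ne0.$$
By orthogonality, $\chi=\chi_u$ for some $u$.

We have $S_{u\bar x}=S_{\bar ux}$, and since $\chi_x$ is a character,
$$S_{ux}S_{\bar ux}=d_x\sum_yN_{u\bar u}^yS_{yx}.$$
Using (2.2.1) again, we obtain
$$\sigma(D)=\sum_x\chi_u(x)\chi_u(\bar x)=\frac{D}{d_u^2}\sum_{y\in\mathcal C'}N_{u\bar u}^yd_y .$$
The last sum is an integer $k$. It is positive because $\sigma(D)$, $D$ and $d_u^2$ are positive. $\square$

**Proposition 2.2.2.** *Suppose that the fusion coefficients of $\mathcal C$ are at most $B$. Let $g$ be the degree of $D$, and let $\Delta$ be its largest conjugate. Then*
$$\Delta\le B^{2g}D^{2g+1}.$$

*Proof.* Choose $\tau$ with $\tau(D)=\Delta$, and apply Lemma 2.2.1 to $\sigma=\tau^{-1}$. This gives a simple object $u$ with $\tau(d_u)^2=k\Delta/D\ge\Delta/D$. Let $r$ be the rank. By the Cauchy–Schwarz inequality,
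$$\frac\Delta D\le\tau(d_u)^2=\sum_xN_{uu}^x\tau(d_x)\le B\sqrt{r\Delta}.$$
Hence $\Delta\le B^2D^2r$. By Lemma 1.1.1 we have $r\le(D\Delta^{g-1})^{1/g}$. Combining the two inequalities gives $\Delta^{1/g}\le B^2D^{2+1/g}$. $\square$

### §2.3 The first finiteness theorem

**Theorem A.** *Let $R,B\ge1$. Up to equivalence there are only finitely many fusion categories $\mathcal C$ with $\dim\mathcal C\le R$ which satisfy one of the following conditions:*

*(1) $\mathcal C$ is generated by objects of Frobenius–Perron dimension at most $B$ which admit half-braidings;*

*(2) $\mathcal C$ admits a braiding, and all its fusion coefficients are at most $B$.*

*In particular, for fixed $B$, the global dimensions of the categories satisfying (1) or (2) have no limit point in $\mathbb R$.*

*Proof.* Ad (1): Let $\mathcal E=Z(\mathcal C)$, which has global dimension at most $R^2$. Each generator lifts to $\mathcal E$, and the simple summands of the lift have Frobenius–Perron dimension at most $B$. So every simple object of $\mathcal C$ occurs in the image of a simple object of $\mathcal E_B$ under the forgetful functor. By Prop. 2.1.1,
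$$|\mathcal C|\le|\mathcal E_B|\le c(R^2,B).$$
Now apply (F1).

Ad (2): By (F4), $\tilde{\mathcal C}$ is spherical and braided, and its fusion coefficients are at most $B$. Its global dimension is at most $2R$, and has bounded degree by Cor. 1.3.2. By Prop. 2.2.2, all conjugates of $\dim\tilde{\mathcal C}=2\dim\mathcal C$ are bounded in terms of $R$ and $B$. Hence the norm of $\dim\mathcal C$ is bounded, and (F2) applies. $\square$

Note that (1) places no restriction on the number of generators. Every object of a braided category admits a half-braiding. So does every object $\alpha^\pm_\lambda$ obtained by $\alpha$-induction, within the fusion category generated by the objects induced with the same sign.

## §3. Categories of odd norm

### §3.1 Quadratic dimensions

In this section $\mathcal C$ is a spherical fusion category of rank $r$ and global dimension $D$. No braiding is assumed. Let $N$ be the order of the twist of $Z(\mathcal C)$. By the Cauchy theorem (cf. Th. 3.9 of [BNRW]), $N$ and the norm of $D$ have the same prime divisors. We assume that the norm of $D$ is odd, so $N$ is odd.

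The Frobenius–Schur indicators are given by (cf. Th. 4.1 of [NS])
$$\nu_j(x)=\frac1D\sum_{z\in Z(\mathcal C)}\theta_z^{\,j}\,d_z\,[z:x],\tag{3.1.1}$$
where $[z:x]$ is the multiplicity of $x$ in the underlying object of $z$. For simple $x$ we have $\nu_1(x)=\delta_{x,0}$. Also $\nu_2(x)=\pm1$ if $x$ is self-dual, and $\nu_2(x)=0$ otherwise.

Extend the automorphism $\sigma_2$ of $\mathbb Q(\zeta_N)$ to $\overline{\mathbb Q}$.

**Lemma 3.1.1.** $\ \sigma_2(D)\le rD^2$.

*Proof.* We first compute a higher Gauss sum, as in [NSW]. Choose $k$ with $2k\equiv1\pmod N$. By (F3),
$$\sum_z\theta_zs_{z0}^2=\frac1D.$$
By (1.2.1) we have $\sigma_k(s_{z0}^2)=s_{k\cdot z,0}^2$ and $\theta_z^k=\theta_{k\cdot z}^2$. Applying $\sigma_k$ and renaming the summation variable gives
$$\sum_z\theta_z^2s_{z0}^2=\frac1{\sigma_k(D)}.$$
Since $\sum_x[z:x]d_x=d_z$, formula (3.1.1) yields
$$\sum_x\nu_2(x)d_x=\frac1D\sum_z\theta_z^2d_z^2=\frac D{\sigma_k(D)}.$$
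Now apply $\sigma_2$ and use $|\nu_2(x)|\le1$:
$$\frac{\sigma_2(D)}D=\sum_x\nu_2(x)\sigma_2(d_x)\le\sqrt{r\,\sigma_2(D)}.$$
Squaring proves the lemma. $\square$

For the Yang–Lee category the lemma reads $3.618\ldots\le3.819\ldots$.

**Lemma 3.1.2.** *Suppose that all the $d_x$ lie in a quadratic field $K$ and that $D$ is irrational. Then $\sigma_2(D)\ne D$.*

*Proof.* We have $K=\mathbb Q(D)$. Suppose that $\sigma_2$ fixes $K$, and let $\mathcal M=Z(\mathcal C)$. All dimensions in $\mathcal M$ and in $Z(\mathcal M)\simeq\mathcal M\boxtimes\mathcal M^{\mathrm{rev}}$ lie in $K$, and all their twists are $N$-th roots of unity. So formula (3.1.1), applied to the spherical category $\mathcal M$, gives
$$\nu_2(a)=\sigma_2(\nu_1(a))=\delta_{a,0}.$$
Thus the unit is the only self-dual simple object of $\mathcal M$.

Choose $k$ with $\sigma_k(D)\ne D$, and put $a=k\cdot0$. Since $s_{00}=1/D$ and $D$ is totally positive, (1.2.1) shows that $a\ne0$. The character of the fusion ring attached to $a$ is $z\mapsto\sigma_k(d_z)$, which is real. The character attached to $\bar a$ is its complex conjugate. Hence $\bar a=a$, a contradiction. $\square$

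**Theorem B.** *Let $\mathcal C$ be a spherical fusion category whose global dimension $D$ has odd norm. Assume one of the following:*

*(1) the dimensions of all objects of $\mathcal C$ lie in a quadratic field;*

*(2) $D\in\mathbb Q(\sqrt m)$ for a squarefree integer $m\equiv5\pmod 8$.*

*Then every conjugate $D'$ of $D$ satisfies*
$$D'\le D^5.$$
*Consequently, for every $R$ there are only finitely many such fusion categories with $D\le R$, even when the quadratic field is allowed to vary.*

*Proof.* Since $D\ge1$, we may assume that $D$ is irrational and $D'\ne D$. In case (1), Lemma 3.1.2 gives $\sigma_2(D)=D'$. In case (2) the same holds, because $2$ is inert in $\mathbb Q(\sqrt m)\subset\mathbb Q(\zeta_N)$ and $\sigma_2$ is its Frobenius automorphism. By Lemmas 3.1.1 and 1.1.1,
$$D'\le rD^2\le\sqrt{DD'}\,D^2.$$
This gives $D'\le D^5$. So if $D\le R$, the norm of $D$ is at most $R^6$, and (F2) applies. $\square$

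### §3.2 What remains

By passing to centers, Ostrik's question reduces to modular categories. Suppose that there is an infinite sequence of inequivalent modular categories of bounded global dimension. By Cor. 1.3.2 and (F2), the largest conjugates of their global dimensions tend to infinity. By Prop. 2.2.2, their largest fusion coefficients then grow at least like a fixed positive power of these conjugates. By Prop. 2.1.1, for each $B$ the objects of Frobenius–Perron dimension at most $B$ generate subcategories of bounded size. We have not been able to exclude such a sequence.

An inequality of the form $D'\le D^c$ should not be expected for even norm, even over $\mathbb Q(\sqrt5)$. Let $\varphi$ be the golden ratio. The Fibonacci categories of type $A_{k-1}$ reported in [HL] have one simple object of dimension $\varphi^{\ell(w)}$ for each $w\in S_k$. Their Galois conjugates have global dimension
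$$D=\sum_w\varphi^{-2\ell(w)}\le\varphi^{k-1},$$
while
$$D'=\varphi^{k(k-1)}D\ge D^{k+1}.$$
These examples suggest the following question. Is there a constant $c$ such that every conjugate $D'$ of the global dimension $D$ of a spherical fusion category satisfies $\log D'\le c\,(\log D)^2$? By Cor. 1.3.2 and (F2), a positive answer would settle Ostrik's question.
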